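# Stochastic neural field fronts: expansions to all orders for all time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lang expanded the phase and profile of a stochastic neural field front in powers of the noise strength ε on a fixed time interval. Later results for stochastic waves reach exponentially long times. We prove that a moving front has an expansion to every order on the whole half-line $t\ge0$, outside an event of probability $O(e^{-b/\varepsilon^2})$. The condition is that the noise variance ahead of the front is $O(1/\log x)$. This rate is sharp, even among smooth trace-class noises. If the variance is also summable ahead of the front, Lang's own expansion holds uniformly in time with remainder $O(\varepsilon^{k+1})$ in a logarithmically weighted supremum norm, and the phase shift converges.

## 1. Introduction

We study
$$du=(-u+w*F(u))\,dt+\varepsilon\,dW,\qquad u(\cdot,0)=U+\varepsilon\eta,\tag{1}$$
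on $\mathbb R$, where $U(x-ct)$ is a travelling front of the deterministic equation.

### 1.1 Previous results

Building on [4, 11], Lang [12] expanded the phase and profile of (1) to order $k$ on a fixed interval $[0,T]$, for trace-class noise. Her remainder is $\alpha_k(T)\varepsilon^{(k+1)(1-q)}$, with $q>0$ small and $\alpha_k(T)$ growing exponentially. Her bound on the exceptional probability is $O(\varepsilon^{2q})$. She assumes a weighted spectral gap, which Lang and Stannat [13] proved under further conditions. They point out that this gap does not control the nonlinearity on long time scales.

Orbital stability of stochastic waves is now known on exponentially long time scales, up to $e^{b/\varepsilon^2}$, by work of Hamster and Hupkes [10], MacLaurin [14] and van Winden [16]. Adams and MacLaurin [1] describe the phase on that scale on periodic domains.

The strongest expansion theorem I know is due to van den Bosch, Hamster and Hupkes [3]. It treats reaction–diffusion systems with translation-invariant multiplicative noise to all orders. Its expansion parameter is $\varepsilon\sqrt{\log T}$, so it requires $\log T\ll\varepsilon^{-2}$. The time-uniform stability results in [9, 13] concern special multiplicative noises.

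Here we remove the time horizon for (1), and determine how fast the noise must decay for this to be possible. The proof uses the motion of the front and the comparison principle, so it does not cover the general systems treated in those papers.

### 1.2 Setting

Fix $k\ge1$ and write $\langle x\rangle=1+|x|$. We assume the following throughout.

* $F:\mathbb R\to[0,1]$ is $C^{k+1}$ with bounded derivatives, and $F'>0$. It has exactly three fixed points $a_-<a_0<a_+$, and $F'(a_\pm)<1$.
* $w\in W^{1,1}$ is a positive even probability density with $\int\langle x\rangle^mw<\infty$ for some $m>1$.
* $U$ is an increasing $C^1$ solution of $-cU'=-U+w*F(U)$ with $U(\pm\infty)=a_\pm$ (see [6]), and $c>0$. The case $c<0$ follows by replacing $u(x)$ with $1-u(-x)$.
* $\eta$ is bounded and continuous, $0<\varepsilon\le1$, and $W$ is a centred Wiener process in $C(\mathbb R)$.

Put $\sigma_n^2=\mathbb E\sup_{x\in[n,n+1]}W(x,1)^2$. We use two conditions:
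$$\text{(N1)}\quad\sup_{n\in\mathbb Z}\sigma_n^2\log(e+n_+)<\infty,\qquad\qquad\text{(N2)}\quad\sum_{n\ge0}\sigma_n^2<\infty.$$
Neither requires differentiable noise or decay behind the front.

Let $Z(t)=e^{-t}\eta+\int_0^te^{-(t-s)}dW_s$ and $z=\varepsilon Z$. Then $y=u-z$ solves
$$\partial_ty=-y+w*F(y+z),\tag{2}$$
with $y(0)=U$. For any continuous $z$, Picard iteration gives a unique global bounded solution. It satisfies $0\le y\le1$. It is $C^1$ with derivatives bounded independently of $z$, because $w'\in L^1$.

Fix any $\beta\in(0,c)$ and set
$$\ell(s)=\sqrt{\log(e+s_+)},\qquad\Lambda(x,t)=\ell(\beta t-x),\qquad K=\sup_{x\in\mathbb R,\,t\ge0}|Z|/\Lambda.$$
Thus $\Lambda=1$ on the whole region $x\ge\beta t$.

Let $g=F'(U)$, and let $\psi$ be the adjoint zero mode constructed in Lemma 6. For profiles such as $U,g,\psi$, a subscript denotes translation: $U_\theta=U(\cdot-\theta)$. Positive constants $C,b,\kappa,\delta_0$ depend only on the fixed data, never on ε or time. A random variable $X$ is *sub-Gaussian* if $\mathbb P(|X|>\lambda)\le Ce^{-b\lambda^2}$, or equivalently $\|X\|_{L^q}\le C\sqrt q$.

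### 1.3 Results

**Theorem 1 (phase reduction for all time).** Assume (N1). Then $K$ is sub-Gaussian. There are fields $p_j(t;x_0)$ and $v_j(x,t;x_0)$, defined for $x_0\ge\beta t$, independent of ε and homogeneous of degree $j$ in $Z|_{[0,t]}$, with $|p_j|\le CK^j$ and $|v_j|\le C(K\Lambda)^j$, such that the following holds.

On $\{\varepsilon K\le\delta_0\}$ there is a $C^1$ phase $\gamma(t)\ge\beta t$ such that, for $0\le n\le k$, all $x$ and all $t\ge0$,
$$\Big|\dot\gamma(t)-c-\sum_{j=1}^n\varepsilon^jp_j(t;\gamma(t))\Big|\le C(\varepsilon K)^{n+1},$$
$$\Big|u(x,t)-U(x-\gamma(t))-\sum_{j=1}^n\varepsilon^jv_j(x,t;\gamma(t))\Big|\le C\big(\varepsilon K\Lambda(x,t)\big)^{n+1}.$$

Under (N2) the phase itself can be expanded.

**Theorem 2 (Lang's expansion with $T=\infty$).** Assume (N1) and (N2). There are

* adapted coefficients $C_j(t)$ and $V_j(x,t)$, independent of ε, such that $\sup|C_j|$ and $\sup|V_j|/\Lambda^j$ have all moments;
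* events $\Omega_\varepsilon$ with $\mathbb P(\Omega_\varepsilon^c)\le Ce^{-b/\varepsilon^2}$;
* random variables $A_\varepsilon$ with $\sup_\varepsilon\mathbb EA_\varepsilon^q<\infty$ for all $q$,

such that on $\Omega_\varepsilon$ the following hold.

(a) For each $t$ there is a unique $\Theta(t)\in[-1,1]$ with $\langle u(t)-U_{ct+\Theta},\psi_{ct+\Theta}\rangle=0$, and
$$\sup_{t\ge0}\Big|\Theta(t)-\sum_{j=1}^k\varepsilon^jC_j(t)\Big|\le A_\varepsilon\varepsilon^{k+1}.$$

(b) For all $x\in\mathbb R$ and $t\ge0$,
$$\Big|u(x,t)-U\Big(x-ct-\sum_{j=1}^k\varepsilon^jC_j(t)\Big)-\sum_{j=1}^k\varepsilon^jV_j(x,t)\Big|\le A_\varepsilon\big(\varepsilon\Lambda(x,t)\big)^{k+1}.$$

(c) $\Theta(t)$ has a limit $\Theta_\infty$, and $u(ct+\cdot,t)\to U_{\Theta_\infty}$ locally uniformly.

Moreover, each $C_j(t)$ converges almost surely, so (a) also expands $\Theta_\infty$. The first coefficient is
$$C_1(t)=-\langle\eta,\psi\rangle-\int_0^t\langle\psi_{cs},dW_s\rangle.$$

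The orthogonality condition in (a) determines the coefficients. Lang's immediate-relaxation coefficients satisfy the same condition order by order [12, §3.4]. So they agree with ours for $t>0$, with the index shifted by one. Part (c) shows that the roughly diffusive phase motion described in [12] is transient under these assumptions.

Lang works in $\mathcal H=H^1(1+\rho)$, where $\rho=\psi/U'$. Her hypotheses are:

**(L)** $|w'|\le Cw$; $\eta\in\mathcal H$; $W$ is an $\mathcal H$-valued Wiener process; $w*\rho\le C\rho$; $\rho(x-s)\le C\rho(x)$ for $s\ge0$; and the linearized semigroup decays exponentially on the orthogonal complement of $U'$ in $L^2(\rho)$.

These imply (N2). In the exponential-kernel setting of [12, §4], where she verifies her conditions on ρ, they also imply (N1), since ρ then grows exponentially at $+\infty$.

**Theorem 3 (Lang's norm).** Assume (N1) and (L). Then $\Omega_\varepsilon$, $A_\varepsilon$ and $b$ can be chosen so that, in addition, on $\Omega_\varepsilon$,
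$$\Big\|u(ct+\cdot,t)-U_{\Theta(t)}-\sum_{j=1}^k\varepsilon^jV_j(ct+\cdot,t)\Big\|_{\mathcal H}\le A_\varepsilon(\varepsilon\ell(t))^{k+1}\qquad(0\le t\le e^{b/\varepsilon^2}).$$

**Theorem 4 (sharpness of (N1)).** Let $G(n)>0$ tend to infinity, however slowly. There are times $t_i\to\infty$ and a noise $W$ with the following properties. The noise is a Wiener process in every $H^s(\mathbb R)$, vanishes for $x\le0$, and satisfies $\sigma_n^2\log(e+n)\le G(n)$ for $n\ge0$. For $\eta=0$ and every $\varepsilon>0$, almost surely, for all large $i$,
$$u(x,t_i)\le\tfrac12(a_-+a_0)\qquad\text{whenever }|x-ct_i|\le ct_i/6.$$

The weight Λ and the assumption $c\ne0$ cannot be dropped either. At a fixed point $x$ with nonzero noise, $\max_{t\le T}Z(x,t)$ is of order $\sqrt{\log T}$, while $u-\varepsilon Z\in[0,1]$. So $u$ does not stay uniformly close to a front beyond time $e^{C/\varepsilon^2}$. If $c=0$, then $C_1$ is a Brownian motion.

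**Method.** Large fluctuations occur infinitely often behind the front, where the equation is not a small perturbation of its linearization. A barrier shows that they never catch up with the front. This gives a pathwise estimate on $[0,\infty)$, which we then improve one order at a time. The barrier is of Fife–McLeod type [7, 5]. The idea of discounting what a wave leaves behind is familiar from Pego and Weinstein [15].

## 2. Three lemmas

We often use
$$\ell(s+s')^j\le C_j\,\ell(s)^j\langle s'\rangle.\tag{3}$$

### 2.1 The noise

**Lemma 5.** Under (N1), $K$ is sub-Gaussian. If (N2) also holds, then for each $\alpha>1/2$ the variable
$$K_\alpha=\sup_\xi\,\langle\xi\rangle^{-\alpha}\Big(\int_0^\infty Z(\xi+ct,t)^2dt\Big)^{1/2}$$
is sub-Gaussian, and almost surely $Z(ct+\cdot,t)\to0$ locally uniformly.

*Proof.* The term $e^{-t}\eta$ is harmless, so take $\eta=0$. Let $Y_{n,l}$ be the supremum of $|W(x,l+s)-W(x,l)|$ over $x\in[n,n+1]$ and $s\in[0,1]$. Doob's inequality and the equivalence of Gaussian moments give $\|Y_{n,l}\|_{L^q}\le C\sqrt q\,\sigma_n$. Integration by parts on unit time intervals gives
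$$X_{n,i}:=\sup_{[n,n+1]\times[i,i+1]}|Z|\le C\sum_{l\le i}e^{l-i}Y_{n,l}.$$
Hence $\|X_{n,i}\|_{L^q}\le C\sqrt q\,\sigma_n$. By a union bound,
$$\sup_{n,i}\frac{X_{n,i}}{\sigma_n\,\ell(|n|+i)}$$
is sub-Gaussian, with the convention $0/0=0$. Since $e+|x|+t\le C(e+x_+)(e+(\beta t-x)_+)$, condition (N1) gives $\sigma_n\ell(|n|+i)\le C\Lambda$ on the corresponding square. This proves the first claim.

For $l\in\mathbb Z$, let $\Sigma_l$ be the sum of $X_{n,i}^2$ over $i\ge0$ and $|n-l-ci|\le c+2$. It bounds $\int_0^\infty Z(\xi+ct,t)^2dt$ for $\xi\in[l,l+1]$. Each $n$ occurs a bounded number of times, so
$$\|\Sigma_l\|_{L^q}\le Cq\sum_{n\ge l-c-2}\sigma_n^2\le Cq\langle l\rangle.$$
Thus, for large $q$,
$$\mathbb E\sup_l\big(\Sigma_l/\langle l\rangle^{2\alpha}\big)^q\le(Cq)^q\sum_l\langle l\rangle^{(1-2\alpha)q}\le(C'q)^q.$$
This proves the claim about $K_\alpha$. The convergence follows from $\Sigma_l<\infty$. ∎

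### 2.2 The linearization

Let $Lf=cf'-f+w*(gf)$. The Dyson series in the bounded operator $w*(g\,\cdot)$ defines positive kernels $P_t=e^{tL}$. Comparing term by term with convolution powers of $w$ gives
$$\int\langle\xi-\zeta\rangle^mP_t(\xi,d\zeta)\le e^{C_*t}$$
for some constant $C_*$. Duhamel's formula therefore holds for functions that are $O(\langle\xi\rangle^m)$.

The front equation gives $U\in C_b^{k+2}$, $U'(\pm\infty)=0$, $P_tU'=U'$ and
$$U=\int_0^\infty e^{-s}(w*F(U))(\cdot+cs)\,ds.\tag{4}$$
In particular $U'>0$.

Stability in the unweighted supremum norm is classical [5, 2]. We need weighted kernel bounds. We obtain them from a ground-state transform, an idea also used in [13].

**Lemma 6.** There is a positive $\psi\in C^{k+1}$ with $\langle\psi,U'\rangle=1$ and
$$\chi:=\psi+c\psi'=g\phi,\qquad\text{where }\phi:=w*\psi.$$
The envelope
$$\Psi(\xi)=\max_{j\le k+1}\,\sup_{|s|\le1}\big(|\psi^{(j)}|+|\phi^{(j)}|\big)(\xi-s)$$
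satisfies $\int\langle\xi\rangle^m\Psi<\infty$. The projection $\Pi f=f-\langle f,\psi\rangle U'$ commutes with $P_t$, and $S_t=P_t\Pi$ satisfies
$$\int\omega(\zeta)\,|S_t|(\xi,d\zeta)\le Ce^{-\kappa t}\omega(\xi).\tag{5}$$
Here ω may be $\langle\xi\rangle^\alpha$ with $0\le\alpha\le m$, or $\ell(-\xi-d)^j$ with $j\ge0$. In the second case the bound is uniform in $d\ge0$.

*Proof.* Take $\omega=(1+\mu^2\xi^2)^{\alpha/2}$. Then $|\omega'|\le\alpha\mu\omega$ and $\omega(\zeta)\le\omega(\xi)(1+\mu|\xi-\zeta|)^\alpha$. Since $g(\pm\infty)<1$, small μ gives $\limsup_{|\xi|\to\infty}L\omega/\omega<0$. Hence
$$L\omega\le-\kappa\omega+CU',\tag{6}$$
and Duhamel's formula gives $P_t\omega\le e^{-\kappa t}\omega+CU'$.

We use Harris' theorem in the following form [8]. Let a Markov kernel $\tilde P$ satisfy $\tilde P\mathcal V\le\lambda\mathcal V+C$, with $\mathcal V\ge0$ and $\lambda<1$. Suppose that on each sublevel set of $\mathcal V$ the measures $\tilde P(\xi,\cdot)$ dominate a common nonzero measure. Then there is a unique invariant probability π, it has $\pi(\mathcal V)<\infty$, and $|\tilde P^nf-\pi(f)|\le Ce^{-\kappa n}(1+\mathcal V)$ whenever $|f|\le1+\mathcal V$.

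Apply this to $\tilde Pf=P_1(U'f)/U'$ and $\mathcal V=\omega/U'$. The sublevel sets are compact. The first-order Dyson term of $P_1$ has the positive continuous density
$$e^{-1}w(\xi+c-\zeta)\int_0^1g(\zeta-cs)\,ds,$$
which gives the required domination.

Set $\psi=\pi/U'$. This measure is independent of α and has a finite $m$-th moment. We obtain (5) for polynomial weights at integer times, and then at all times from $S_t=P_{t-n}S_n$.

Letting $t\to\infty$ in $P_tP_sf$ shows that $\psi P_s=\psi$. Hence Π commutes with $P_s$, and $\psi+c\psi'=g\,(w*\psi)$ in distributions. Bootstrapping in this equation shows that ψ is a positive $C^{k+1}$ function whose derivatives lie in $L^1(\langle\xi\rangle^md\xi)$. The inequality $\sup_I|f|\le\int_I(|f|+|f'|)$, for $|I|=2$, gives the envelope bound for $j\le k$. The equation then gives it for $j=k+1$.

Finally, let $\omega=\ell(-\xi-d)^j$. By (3), for every $q$ we have $|S_t|\omega^q\le C_qe^{C_*t}\omega^q$. Hölder's inequality and the case $\alpha=0$ give
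$$|S_t|\omega\le(|S_t|1)^{1-1/q}(|S_t|\omega^q)^{1/q}\le C_q\,e^{-\kappa t(1-1/q)+C_*t/q}\,\omega.$$
Take $q$ large. ∎

We write $\mathcal Gf(t)=\int_0^tS_{t-s}f(s)\,ds$.

### 2.3 A barrier

**Lemma 7.** Let $0\le\beta_1\le\beta_2<c$ and $d(x,t)=\max(\beta_1t-x,\;x-\beta_2t)$. For each sufficiently small $\nu>0$ there are $\delta_1\in(0,\nu)$ and $R\ge1$ with the following property.

Let $y$ be any $[0,1]$-valued solution of (2) on $[0,T]$. Suppose that $y(x,0)\le a_-+\delta_1$ for $|x|\le5R$, and that $z\le\delta_1$ on $\{d\le5R\}$. Then $y\le a_-+2\nu$ on $\{d\le0\}$.

Likewise, the bounds $y(x,0)\ge a_--\delta_1$ and $z\ge-\delta_1$ on the same sets imply $y\ge a_--2\nu$ on $\{d\le0\}$.

No bound on $z$ is assumed outside $\{d\le5R\}$.

*Proof.* Below, $o(1)$ refers to $R\to\infty$ and is uniform in all other variables. Put
$$J=(d-3R)_+/R,\qquad\bar y=U(d-2R)+\nu+J.$$
We have $y<\bar y$ at $t=0$ and wherever $d\ge4R$. Suppose there is a first contact point $(x_0,t_0)$. At this point write $s=d-2R$ and $\mu=\nu+J\in[\nu,\nu+1]$. Taking left derivatives in time gives
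$$\partial_ty\ge-\beta_2U'(s)-\beta_2/R.$$

For $|x-x_0|\le\sqrt R$, we have $z\le\delta_1$, the function $J$ changes by $o(1)$, and
$$U(d(x,t_0)-2R)\le U(s\pm(x-x_0))+o(1).$$
The sign is that of a branch of $d$ active at $x_0$. Indeed, if the other branch is active at $x$, then $d(x,t_0)\le\sqrt R$, and the left side is $a_-+o(1)$.

The region $|x-x_0|>\sqrt R$ contributes $o(1)$ to the convolution in (2). Since $w$ is even and $F$ is increasing,
$$\partial_ty\le-U(s)-\mu+(w*F(U+\mu))(s)+C\delta_1+o(1).$$
Combining the two bounds with the front equation gives
$$(c-\beta_2)U'(s)+\mu-\big(w*[F(U+\mu)-F(U)]\big)(s)\le C\delta_1+o(1).\tag{7}$$

If $\mu=\nu$, then (6) with $\omega=1$ bounds the left side of (7) below by
$$(c-\beta_2-C\nu)U'(s)+\kappa\nu-C\nu^2\ge\kappa\nu/2.$$
If $\mu>\nu$, then $s>R$, and the left side is at least $a_++\mu-F(a_++\mu)-o(1)$. The main term here has a positive minimum over $\mu\in[\nu,\nu+1]$. In both cases (7) fails for large $R$ and small $\delta_1$. So $y<\bar y$, which gives the upper bound once $U(-2R)\le a_-+\nu$.

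For the lower bound use $a_--\nu-J$. At a first contact point,
$$\beta_2/R\ge\partial_ty\ge F(a_--\mu)-(a_--\mu)-C\delta_1-o(1).$$
This is impossible for large $R$ and small $\delta_1$, because $F(s)>s$ for $s<a_-$. ∎

## 3. Pathwise stability for all time

**Proposition 8.** There are $\delta_0$ and $C$ with the following property. Let $z$ be continuous with $|z|\le\delta\Lambda$, where $\delta\le\delta_0$, and let $y$ solve (2) with $y(0)=U$. Then there is a $C^1$ function γ on $[0,\infty)$, non-anticipating in $z$ and with $\gamma(0)=0$, such that $r=y-U_\gamma$ and $p=\dot\gamma-c$ satisfy
$$\langle r,\psi_\gamma\rangle=0,\qquad|r|\le C\delta\Lambda,\qquad|p|\le C\delta\le c-\beta.$$

*Proof.* The derivative of $\langle y-U_\gamma,\psi_\gamma\rangle$ with respect to γ is $1-\langle r,\psi'_\gamma\rangle$. So the implicit function theorem defines γ, starting from $0$, as long as $|\langle r,\psi_\gamma'\rangle|\le1/2$. Put
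$$v=r+z,\qquad Q=F(U_\gamma+v)-F(U_\gamma)-g_\gamma v,\qquad f=g_\gamma z+Q.$$
Then $|r|\le1$ and
$$|Q|\le C\min(|v|,v^2)\le C(|z|+r^2).\tag{8}$$
The remainder satisfies
$$\partial_tr=-r+w*(g_\gamma r+f)+pU'_\gamma.\tag{9}$$
Differentiating the orthogonality condition and using $\psi+c\psi'=g\phi$ gives
$$p\,(1-\langle r,\psi'_\gamma\rangle)=-\langle f,\phi_\gamma\rangle.\tag{10}$$

Let $\|\cdot\|_T$ be the supremum of $|\cdot|/\Lambda$ over $\mathbb R\times[0,T]$. Suppose that $N:=\|r\|_T\le N_0$ and that $|p|\le c-\beta$ on $[0,T]$, where the small constant $N_0$ is chosen below. Then $\gamma(t)-\beta t$ is nonnegative and $2c$-Lipschitz. In particular $|\langle r,\psi'_\gamma\rangle|\le CN\le1/2$, and (10) gives $|p|\le C\|f\|_T$.

In the frame $\xi=x-\gamma(t)$, equation (9) reads $\partial_tr=Lr+w*f+p\,\partial_xy$. In that frame $r=\Pi r$, so $r=\mathcal G[w*f+p\,\partial_xy]$. Since $\partial_xy$ is bounded, (3), (5) and (8) give
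$$N+\sup_{[0,T]}|p|\le C_0\big(\delta+\|r^2\|_T\big).\tag{11}$$

The term $\|r^2\|_T$ is not bounded by $CN^2$, since Λ is unbounded. We claim that for each small ν,
$$\|r^2\|_T\le3\nu N+C_\nu(\delta+N^2).\tag{12}$$
Take $\delta_1,R$ from Lemma 7 with $\beta_1=\beta_2=\beta$. Choose $R_1>0$ with $U(5R-R_1)\le a_-+\delta_1$. Given $(x,t)$, put $D=\beta t-x$. There are three cases.

* If $D\le R_1$, then $r^2/\Lambda\le\ell(R_1)N^2$.
* If $\delta\,\ell(D+5R)>\delta_1$, then $r^2\le1\le C_\nu\delta\Lambda(x,t)$.
* Otherwise $|z(x',t')|\le\delta_1$ on the strip $|x'+D-\beta t'|\le5R$. Lemma 7, translated by $-D$, gives $|y(x,t)-a_-|\le2\nu$. Since $x-\gamma(t)\le-R_1$, we get $|r(x,t)|\le3\nu$.

This proves (12).

Choose ν with $3C_0\nu\le1/4$, and then $N_0$ with $C_0C_\nu N_0\le1/4$. Now (11) and (12) give $N+\sup|p|\le C\delta$. For small $\delta_0$ this strictly improves both assumed bounds. They hold strictly at $T=0$, and both quantities are continuous in $T$. Hence γ extends to all times and the bounds persist. ∎

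## 4. Proof of Theorem 1

Use a frame $\xi=x-x_*-ct$ and put $\theta=\gamma-x_*-ct$. We have $\Pi U'=0$ and $\langle r,\psi\rangle=\langle r,\psi-\psi_\theta\rangle$. So (9) and (10) become
$$r=\mathcal G[w*(gz)]+\mathcal G\big[w*((g_\theta-g)v+Q)+p(U'_\theta-U')\big]+\langle r,\psi-\psi_\theta\rangle U',\tag{13}$$
$$p=-\langle z,\chi\rangle-\langle z,\chi_\theta-\chi\rangle-\langle Q,\phi_\theta\rangle+p\langle r,\psi'_\theta\rangle.\tag{14}$$
The first term on each right side is linear in ε. All other terms are at least quadratic, because
$$Q=v^2\int_0^1(1-s)F''(U_\theta+sv)\,ds,\qquad\varphi_\theta-\varphi=-\theta\int_0^1\varphi'_{s\theta}\,ds$$
for $\varphi\in\{g,U',\psi,\chi\}$. The integrals are $C^{k-1}$ in $(\theta,v)$.

For a quantity $f$ with designated coefficients $f_1,f_2,\dots$, put
$$R_lf=f-\sum_{1\le j<l}\varepsilon^jf_j.$$
We call $|f_l|$ and $\varepsilon^{-l}|R_lf|$ the *factors of $f$ of degree $l$*. The only nonzero coefficient of $z$ is $z_1=Z$. Formal series are taken modulo $\varepsilon^{k+2}$.

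**Lemma 9.** Let $E=f\tilde fH(h)$, where $h$ is a vector and the derivatives of $H$ of orders $0,\dots,k-1$ are bounded by $B$ on the segment $[0,h]$. Define the coefficients $E_j$ by formal substitution, so that $E_1=0$.

For $1\le n\le k$, each factor of $E$ of degree $n+1$ is at most $CB$ times a finite sum of products of total degree $n+1$. Each product consists of a factor of $f$, a factor of $\tilde f$, and possibly factors of components of $h$. In particular, all these factors have degree at most $n$. The bound for $E_{n+1}$ involves only coefficients.

*Proof.* The statement about $E_{n+1}$ is immediate. For the remainder, expand $H$ to degree $n-2$, taking the zero polynomial if $n=1$. The resulting error is at most $CB|f||\tilde f||h|^{n-1}$, which has the required form.

In each remaining monomial, write every variable as its own remainder $R_1$. Whenever a term of total degree at most $n$ contains a remainder, substitute $R_lf=\varepsilon^lf_l+R_{l+1}f$, or the same identity for the variable concerned. This process terminates. The terms of degree at most $n$ sum to $\sum_{j\le n}\varepsilon^jE_j$, and all other terms have degree exactly $n+1$. ∎

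To prove Theorem 1, fix $t_0$ and $x_0\ge\beta t_0$. Take $x_*=x_0-ct_0$ and work on $[0,t_0]$. Define coefficients $r_j,p_j,\theta_j$ by inserting formal series into (13), (14) and
$$\theta(t)=-\int_t^{t_0}p(s)\,ds.$$
This is an explicit recursion. Its $j$-th step is homogeneous of degree $j$ in $Z|_{[0,t_0]}$ and does not involve ε.

Put $\omega(\xi)=\Lambda(x_0+\xi,t_0)$ and $\tau=1+t_0-t$. Say that a field is $O_j$ if it is bounded by $C(K\omega)^j\tau^N$, with $C$ and $N$ independent of $t_0,x_0,\varepsilon$. By (3), $Z$ is $O_1$. A product of an $O_i$ field and an $O_j$ field is $O_{i+j}$.

By (3) and (5), the class $O_j$ is preserved by $w*$, by $\mathcal G$ and by $\int_t^{t_0}$. It is also preserved by pairing with
$$\Psi^\tau=\sum_{i\in\mathbb Z,\ |i|\le c\tau+1}\Psi(\cdot-i),$$
since $\int\omega^j\Psi^\tau\le C\tau^2$. Hence the coefficients of degree $j$ are $O_j$.

Now suppose $\varepsilon K\le\delta_0$. Apply Proposition 8 with $\delta=\varepsilon K$, and choose $x_0=\gamma(t_0)$. The true $r,p,\theta$ then satisfy all three equations, $|\theta|\le c\tau$, and the factors of degree one are $O_1$.

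Suppose that, for all $l\le n$, the factors of degree $l$ are $O_l$. Apply Lemma 9 to (13) and (14), with $B=C\Psi^\tau$ inside pairings and $B=C$ elsewhere. It shows that the factors of $r$ and $p$ of degree $n+1$ are $O_{n+1}$. Integration gives the same for θ.

The induction reaches degree $k+1$. Evaluate at $t=t_0$, where $\tau=1$ and $u-U_\gamma=r+z$. Together with Lemma 5, this proves Theorem 1. ∎

## 5. Proof of Theorem 2

We now use the frame $\xi=x-ct$, in which $\Lambda=\ell(-\xi-(c-\beta)t)$.

### Step 1. Norms

Fix $1/2<\alpha_1<\alpha_2<\dots<m/2$ and define
$$\|f\|_{X_j}=\sup_{\xi,t}\frac{|f|}{\Lambda^j},\qquad\|f\|_{Y_j}=\sup_\xi\,\langle\xi\rangle^{-\alpha_j}\|f(\xi,\cdot)\|_{L^2(0,\infty)}.$$
For functions of $t$ alone, these are the $L^\infty$ and $L^2$ norms. The following facts hold, also on $[0,T]$ with constants independent of $T$.

1. $\|f\tilde f\|_{X_{i+j}}\le\|f\|_{X_i}\|\tilde f\|_{X_j}$ and $\|f\tilde f\|_{Y_{i+j}}\le C\|f\|_{X_i}\|\tilde f\|_{Y_j}$. The second bound uses $\Lambda\le\ell(|\xi|)$.
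2. The maps $w*$, $\mathcal G$ and $f\mapsto\langle\Psi,|f|\rangle$ are bounded on $X_j$ and on $Y_j$. This follows from (3), (5) and Minkowski's inequality.
3. $\int_0^\infty\langle\Psi,|f\tilde f|\rangle\,dt\le C\|f\|_{Y_i}\|\tilde f\|_{Y_j}$. This follows from Cauchy–Schwarz and $\alpha_i+\alpha_j<m$.

### Step 2. The martingale and the good event

Truncate $\varepsilon Z$ pointwise to $[-\delta_0\Lambda,\delta_0\Lambda]$ and apply Proposition 8. This gives an adapted phase γ on the whole probability space. It is the phase for the untruncated equation when $\varepsilon K\le\delta_0$. Put $\theta=\gamma-ct$, and let $\bar\theta$ be its truncation to $[-1,1]$.

For an adapted field $f$, write $I(f)(t)=\int_0^t\langle f(\cdot-cs,s),dW_s\rangle$. Let $\sigma(x)=\sigma_{\lfloor x\rfloor}$. If $|f|\le A\Psi$ for a random variable $A$, the total quadratic variation of $I(f)$ is at most
$$A^2\int_0^\infty\Big(\int\Psi(\xi)\sigma(\xi+cs)\,d\xi\Big)^2ds\le CA^2\int\Psi(\xi)\langle\xi\rangle\,d\xi\le CA^2.$$
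Here we used Cauchy–Schwarz, (N2) and the boundedness of σ. The Burkholder–Davis–Gundy inequality gives
$$\big\|\sup_t|I(f)|\big\|_{L^q}\le C_q\|A\|_{L^q}.\tag{15}$$

The martingale $M=I(\psi_{\bar\theta})$ has quadratic variation bounded by a deterministic constant. It therefore converges, and $\sup|M|$ is sub-Gaussian uniformly in ε. Set
$$\mathcal K=K+K_{\alpha_1}+\sup_t|M|,\qquad\Omega_\varepsilon=\{\varepsilon\mathcal K\le\delta_*\},$$
with $\delta_*\le\delta_0$ small. By Lemma 5, $\mathbb P(\Omega_\varepsilon^c)\le Ce^{-b/\varepsilon^2}$.

On $\Omega_\varepsilon$, as long as $|\theta|\le1$, Itô's product rule and stochastic Fubini give
$$d\langle z,\psi_\theta\rangle=-\langle z,\chi_\theta\rangle\,dt-p\langle z,\psi'_\theta\rangle\,dt+\varepsilon\,dM.$$
Combining this with (14) and $\dot\theta=p$ yields
$$\theta(t)=\langle z(t),\psi_{\theta(t)}\rangle-\varepsilon\langle\eta,\psi\rangle-\varepsilon M(t)+\int_0^t\big(p\langle v,\psi'_\theta\rangle-\langle Q,\phi_\theta\rangle\big)\,ds.\tag{16}$$
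The purpose of this identity is that its time integral is quadratic in $(p,v)$, which we now show to be square integrable in time.

### Step 3. The first-order bound

Work on $\Omega_\varepsilon$ and put $\delta=\varepsilon\mathcal K$. Suppose $|\theta|\le\nu$ on $[0,T]$, where ν is small. Let $B$ be the $Y_1$ norm of $r$ on $[0,T]$. It is finite because $|r|\le1$.

Where $\Lambda=1$, Proposition 8 gives $|r|\le C\delta\le\nu$, provided $\delta_*$ is small. Where $\Lambda>1$, we have $t\le|\xi|/(c-\beta)$. Therefore
$$r^2\le\nu|r|+C\delta\Lambda\,\mathbf 1_{\{t\le|\xi|/(c-\beta)\}}.$$
Since $\alpha_1>1/2$, the last term has $Y_1$ norm at most $C\delta$. By (8) and (10),
$$\|Q\|_{Y_1}+\|p\|_{Y_1}\le C(\nu B+\delta)$$
on $[0,T]$. Equation (13) now gives $B\le C(\nu B+\delta)$. For small ν we obtain $B+\|p\|_{Y_1}\le C\delta$.

By (16), fact 3 and $|Q|\le Cv^2$, it follows that $|\theta|\le C(\delta+\delta^2)<\nu$ for small $\delta_*$. By continuity the estimates hold for all $T$:
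$$\|r\|_{X_1\cap Y_1}+\|p\|_{X_1\cap Y_1}+\|\theta\|_{X_1}\le C\varepsilon\mathcal K\qquad\text{on }\Omega_\varepsilon.\tag{17}$$

### Step 4. Higher orders

Write
$$\varepsilon M=\varepsilon I(\psi)+I\big(\varepsilon(\psi_{\bar\theta}-\psi)\big).\tag{18}$$
Define new coefficients $r_j,p_j,\theta_j$ by formal substitution in (13), (14), (16) and (18), giving $\bar\theta$ the same coefficients as θ. The recursion is explicit, and the coefficients are adapted and independent of ε.

Call a factor *controlled* in a norm if that norm has all moments bounded uniformly in ε. For coefficients we require this on the whole probability space. For remainders we require it on $\Omega_\varepsilon$.

We claim that, for $l\le k+1$, the factors of $r$ and $p$ of degree $l$ are controlled in $X_l\cap Y_l$, and those of θ are controlled in $X_l$. For $l=1$ this follows from (17), Lemma 5, fact 2 and (15). Assume it for $l\le n$, where $n\le k$, and apply Lemma 9 to each nonlinear term.

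* In (13) and (14), one of the two distinguished variables $f,\tilde f$ is always $z$, $r$, $v$ or $p$. Estimate its factor in a $Y$ norm and all others in $X$ norms. Facts 1 and 2 and Hölder's inequality give control in $Y_{n+1}$. Using only $X$ norms gives control in $X_{n+1}$.
* The term $\langle z,\psi_\theta-\psi\rangle$ in (16) is controlled in $X_{n+1}$ in the same way.
* In the time integral in (16), both distinguished variables are among $p$ and $v$. Facts 1 and 3 give control uniformly in $t$.
* In (18), take $f=\varepsilon$ and $\tilde f=\bar\theta$. Off $\Omega_\varepsilon$, the factors of $\bar\theta$ of degree at most $n$ are bounded by $\varepsilon^{-n}(1+\sum_{j\le n}\sup|\theta_j|)$. Since $\mathbb P(\Omega_\varepsilon^c)\le Ce^{-b/\varepsilon^2}$, their suprema have bounded moments on the whole probability space. Lemma 9 with $B=C\Psi$, followed by (15), gives control in $X_{n+1}$.

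This proves the claim.

### Step 5. The phase Θ

Let $h=u-U$. On $\Omega_\varepsilon$ we have $|h|\le C\delta\Lambda$. The function $\vartheta\mapsto\langle u-U_\vartheta,\psi_\vartheta\rangle$ is $O(\delta)$ at $0$. Its derivative is
$$\langle U',\psi_\vartheta\rangle-\langle h,\psi'_\vartheta\rangle,$$
which is bounded below by a positive constant on $[-1,1]$ if $\delta_*$ is small. So it has a unique zero Θ there, and $|\Theta|\le C\delta$.

With $V=u-U_\Theta$ we have
$$\begin{aligned}
h&=v-\theta U'+(U_\theta-U+\theta U'),\\
\Theta&=-\langle h,\psi\rangle-\langle h,\psi_\Theta-\psi\rangle-\langle U_{-\Theta}-U-\Theta U',\psi\rangle,\\
V&=h+\Theta U'-(U_\Theta-U+\Theta U').
\end{aligned}$$
These identities recursively define coefficients $h_j$, $C_j:=\Theta_j$ and $V_j$. Each nonlinear term has the form in Lemma 9. By induction, the factors of $h,\Theta,V$ of degree $l\le k+1$ are controlled in $X_l$.

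This proves (a). It also proves (b), since replacing Θ by its Taylor polynomial costs at most $\|U'\|_\infty|R_{k+1}\Theta|$. As $\langle r_1,\psi\rangle=0$, we have $C_1=\theta_1-\langle Z,\psi\rangle$, and (16) gives the stated formula.

### Step 6. Convergence

On $\Omega_\varepsilon$, the martingale and the time integral in (16) converge. The first term of (16) tends to zero by Lemma 5 and dominated convergence. So θ has a limit $\theta_\infty$.

The field $r$ is uniformly Lipschitz and has finite $Y_1$ norm, so $r(\cdot,t)\to0$ locally uniformly. The same holds for $z$. Thus $u\to U_{\theta_\infty}$ locally uniformly in the moving frame. Every limit point ϑ of Θ satisfies $\langle U_{\theta_\infty}-U_\vartheta,\psi_\vartheta\rangle=0$. Since $U'$ and ψ are positive, this forces $\vartheta=\theta_\infty$. This proves (c).

Finally, let $j\le k$ and suppose that $C_1,\dots,C_{j-1}$ converge. On $\Omega_\varepsilon$,
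$$\limsup_{s,t\to\infty}|C_j(t)-C_j(s)|\le2\varepsilon^{-j}\sup_t|R_{j+1}\Theta|.$$
The right side tends to zero in probability as $\varepsilon\to0$, while the left side does not depend on ε. Hence $C_j$ converges almost surely. ∎

## 6. Proof of Theorem 3

We stay in the moving frame. By (L), left translations are uniformly bounded on $L^2(1+\rho)$, and $w*$ maps $L^2(1+\rho)$ boundedly into $\mathcal H$. The union bound of Lemma 5, applied to $\mathcal H$ norms on unit time intervals, gives
$$\|Z(t)\|_{\mathcal H}\le K'+C\ell(t)$$
with $K'$ sub-Gaussian.

We first show that $E(t)=\int_0^tP_{t-s}(w*f(s))\,ds$ satisfies
$$\|E(t)\|_{\mathcal H}\le C\sup_{s\le t}\Big(\|f(s)\|_{L^2(1+\rho)}+\|E(s)/\langle\cdot\rangle\|_\infty\Big).\tag{19}$$
In $L^2(\rho)$, the spectral gap bounds $\Pi E$, and the last term of (19) bounds $\langle E,\psi\rangle$. For the other parts of the norm, use
$$E(t)=\int_0^te^{-(t-s)}\big(w*(gE+f)\big)(\cdot+c(t-s),s)\,ds.$$
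Outside a compact interval, $g$ is bounded by a constant less than $1$, so that part of $gE$ can be absorbed in the $L^2$ estimate. On the interval, $gE$ is bounded by the last term of (19). The same formula then bounds $\partial_\xi E$. This proves (19).

Let $\mathcal N=F(U+h)-F(U)-gh$, which has the form $h^2H(h)$. Then
$$h=z+\int_0^tP_{t-s}\,w*(gz+\mathcal N)\,ds.\tag{20}$$
The process $h$ is continuous in $\mathcal H$ by [12, Proposition 3.2]. Since $\mathcal H\subset L^\infty$, estimates (17) and (19) give
$$\sup_{s\le t}\|h\|_{\mathcal H}\le C\varepsilon(\mathcal K+K'+\ell(t))+C\sup_{s\le t}\|h\|_{\mathcal H}^2.$$

Shrink $\Omega_\varepsilon$ so that $\varepsilon(1+\mathcal K+K')$ is small on it, and take $b$ small. A continuity argument gives
$$\|h(t)\|_{\mathcal H}\le C\varepsilon(\mathcal K+K'+\ell(t))\qquad(t\le e^{b/\varepsilon^2}).$$

On bounded time intervals the integral operator in (20) is bounded on each $X_j$. Coefficients of an expansion in probability are unique, so we may equate them in (20). In particular,
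$$R_{n+1}h=\int_0^tP_{t-s}\,w*R_{n+1}\mathcal N\,ds\qquad(1\le n\le k).$$

Apply (19) to these identities and to those for $h_1,\dots,h_k$. The last term of (19) is controlled by Step 5. Lemma 9 and $\mathcal H\subset L^\infty$ bound the nonlinear forcing by products of $\mathcal H$ norms of factors of lower degree. By induction, $h_l$ for $l\le k$ and $\varepsilon^{-l}R_lh$ for $l\le k+1$ have $\mathcal H$ norm at most $A_\varepsilon\ell(t)^l$.

It remains to pass to $V=h-(U_\Theta-U)$. Differentiate (4), placing one derivative on $w$. Since $|w'|\le Cw$ and $\inf g>0$, induction gives $|U^{(j)}|\le CU'$ for $1\le j\le k+2$. In particular $U'_\vartheta\le CU'$ for $|\vartheta|\le1$. As $U'\in L^2(1+\rho)$, the map $\vartheta\mapsto U_\vartheta-U$ has $k+1$ bounded derivatives in $\mathcal H$ on $[-1,1]$. Taylor's formula and the expansion of Θ finish the proof. ∎

## 7. Proof of Theorem 4

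We place weak noise sources so far apart that each nucleates the invading state long before the front arrives.

**Construction.** Apply Lemma 7 with $\beta_1=c/4$, $\beta_2=3c/4$ and a small $\nu\le(a_0-a_-)/4$. Choose $D>5R$ and $T_0$ such that
$$\int_{|x|>D-5R}w\le\delta_1/2,\qquad e^{-T_0}\le\delta_1/2,$$
and put $T_1=T_0+(5R+D+1)/\beta_1$.

Let φ be smooth, with $0\le\varphi\le1$, equal to $1$ on $[-D,D]$ and supported in $[-D-1,D+1]$. With independent Brownian motions $B_i$, set
$$W(x,t)=\sum_{i\ge1}s_i\,\varphi(x-x_i)B_i(t),\qquad s_i^2=\frac{i}{\log x_i},\qquad t_i=\frac{2x_i}{c}.$$
Choose $x_1>4(D+2)$ and $x_{i+1}\ge4x_i$, growing so fast that $\sum s_i^2<\infty$ and that
$$G(n)\ge2i,\qquad\log(e+n)\le2\log x_i\qquad\text{whenever }|n-x_i|\le D+2.$$
Then $W$ has the stated regularity and decay. Also $Z=\sum_is_i\varphi(\cdot-x_i)\zeta_i$, where $\zeta_i(t)=\int_0^te^{-(t-s)}dB_i(s)$.

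**Nucleation.** Fix ε and put $\lambda_i=1/(\varepsilon s_i)$. Then $\lambda_i\to\infty$ and $\lambda_i^2=o(\log x_i)$. We claim that almost surely, for all large $i$, there is a time $\tau_i\le\sqrt{x_i}\log x_i$ with
$$\zeta_i\le-\lambda_i\qquad\text{on }[\tau_i,\tau_i+T_1].$$

Consider the first $\lfloor\sqrt{x_i}\rfloor$ time blocks of length $\log x_i$. On each block, $\zeta_i$ is the sum of its exponentially decaying initial value and an Ornstein–Uhlenbeck process started at zero. The latter processes are independent for different blocks.

Each of them stays below $-\lambda_i-1$ during the last $T_1$ time units of its block with probability at least $e^{-C\lambda_i^2}=x_i^{-o(1)}$. Indeed, it suffices that it lies below $-e^{T_1}(\lambda_i+2)$ at the start of that stretch, and that the independent stochastic convolution over the stretch stays below $1$.

By Chebyshev's inequality, the decaying initial value exceeds $1$ during that stretch with probability at most $Cx_i^{-2}$. So the claim fails at index $i$ with probability at most
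$$\exp\big(-x_i^{1/2-o(1)}\big)+Cx_i^{-3/2}.$$
These bounds are summable, and Borel–Cantelli proves the claim.

**Propagation.** During $[\tau_i,\tau_i+T_1]$ we have $z\le-1$ on $[x_i-D,x_i+D]$. There $y+z\le0\le a_-$, so $F(y+z)\le a_-$. By (2) and the choice of $D$ and $T_0$,
$$y(x,\tau_i+T_0)\le a_-+\delta_1\qquad\text{for }|x-x_i|\le5R.$$

Apply Lemma 7 with origin $(x_i,\tau_i+T_0)$. For large $i$, and up to time $t_i$, the region $\{d\le5R\}$ meets only the $i$-th noise source. It leaves that source by time $\tau_i+T_1$. Hence $z\le0$ throughout the region, and the lemma gives
$$y(x,t_i)\le a_-+2\nu\qquad\text{for }\tfrac32x_i\le x\le\tfrac52x_i-o(x_i).$$
For large $i$ this interval contains $\{|x-ct_i|\le ct_i/6\}=[\tfrac53x_i,\tfrac73x_i]$. On that set $z=0$, so $u=y\le(a_-+a_0)/2$. ∎
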